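\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Small maximal elementary abelian subgroups]{The rank of a finite group with a small\\ maximal elementary abelian subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a finite group $G$ has a maximal elementary abelian $p$-subgroup $E$ of rank $n$.
We prove that the $p$-rank of $G$ is at most $p^n/(p-1)$; the general bounds available before were quadratic in $p^{n-1}$.
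For $p=2$ our bound is attained for every $n\ge 2$, so the problem of bounding the rank in terms of $n$ is completely solved for this prime.
For odd $p$, Glauberman and Mazza have asked whether the rank is at most $p^{n-1}$.
We obtain this up to the factor $p/(p-1)$ in general, and exactly when $E$ is a Sylow subgroup of its centralizer.
\end{abstract}

\maketitle

\section{Introduction}

A finite $p$-group with small centralizers is expected to be small in some sense.
For instance, Fern\'andez-Alcober, Legarreta, Tortora and Tota \cite{fltt} found the best bound for the order of a non-abelian finite $p$-group $G$ in terms of the indices $|C_G(g):\langle g\rangle|$ of its non-central elements.
Here we restrict one centralizer only, and only its elements of order $p$.
We assume that $G$ has an elementary abelian subgroup $E$ of rank $n$ which contains all elements of order $p$ of $C_G(E)$.
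Equivalently, $E$ is a \emph{maximal elementary abelian subgroup\/} of $G$, with respect to inclusion.

The order of $G$ is now unbounded, as cyclic groups show, but its rank is not.
Indeed, let $A\ne 1$ be an elementary abelian normal subgroup of $G$, and let $p^j$ be the order of $C_A(E)=A\cap E$.
Since $E/(A\cap E)$ acts on $A$ with $p^j$ fixed points, the rank of $A$ is at most $jp^{n-j}\le p^{n-1}$.
Theorems of Thompson, MacWilliams, Mann, and Halasi, Podoski, Pyber and Szab\'o then bound the rank of $G$ by a quadratic function of this number, the best being $\frac14p^{2n-2}+O(p^{n-1})$ (see \cite[Theorems 1.1 and 1.7]{hpps}).

The real problem is to find the correct bound.
The case $n=2$ is important in the theory of endotrivial modules.
For odd $p$ it was settled by Glauberman and Mazza \cite{gla-maz}, who showed that the rank is at most $p$, and raised the question whether it is at most $p^{n-1}$ for every $n$.
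This is clear if the rank is attained by a normal subgroup, which happens for example if $G$ has class at most $p$, by Alperin and Glauberman \cite{alp-gla}.
For $p=2$ and $n=2$ the correct bound is $4$, by the work of MacWilliams \cite{mac}, and the corresponding question is whether the rank is always at most $2^n$.
Our main result answers the latter question in the affirmative, and gives the right order of magnitude for all primes.

\begin{thmA}
Let $G$ be a finite group having a maximal elementary abelian $p$-subgroup of rank $n\ge 1$.
Then
\[
r_p(G)\le \frac{p^n}{p-1}.
\]
In particular, $r_2(G)\le 2^n$ if $p=2$, and this is best possible for every $n\ge 2$.
\end{thmA}

For odd $p$ we do not answer the question of Glauberman and Mazza in full, since our bound is $p/(p-1)$ times the proposed one.
The next result shows that the whole excess is due to the exponent of the centralizer of $E$.

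\begin{thmB}
Let $E$ be a maximal elementary abelian $p$-subgroup of rank $n\ge 1$ of a finite group $G$, and let $p^k$ be the exponent of a Sylow $p$-subgroup of $C_G(E)$.
If $p$ is odd or $k=1$, then
\[
r_p(G)\le p^{n-1}\Big(1+\frac1p+\cdots+\frac1{p^{k-1}}\Big).
\]
Thus $r_p(G)\le p^{n-1}$ if $E$ is a Sylow $p$-subgroup of $C_G(E)$, and this is best possible for all $p$ and $n$.
\end{thmB}

For a self-centralizing elementary abelian subgroup of order $8$ in a $2$-group, the bound $4$ goes back to Sitnikov \cite{sit}, who proved it for the sectional rank.

Our method also applies to automorphisms with few fixed points.
There too, the usual passage through invariant abelian subgroups gives only a quadratic bound for the rank (see \cite{khu}).

\begin{thmC}
Let a finite $p$-group $A$ act on a finite group $G$, and let $p^m$ be the order of a Sylow $p$-subgroup of $C_G(A)$.
Then $r_p(G)\le m|A|$, and this is best possible.
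\end{thmC}

The bound for $p$-groups in \cite{fltt} rests on a pair of facts.
The first is that commutation with an element lying deep in a $p$-group has a small image.
The second is that, in a $p$-central group, the $p$th power map embeds each layer of the $\Omega$-series into the previous one, so that the bottom layer controls all the others.
We use the second to prove Theorem B for odd $p$, and the first has an analogue in our main tool, the notion of a \emph{weight}, a real-valued form of Lazard's $N_p$-series \cite{laz}.
An elementary abelian subgroup cannot always be replaced with a normal one of the same rank, but it can always be replaced with an invariant weight of the same size.
That size is then bounded by counting the zeros of polynomial functions on the group.

Several classical ideas enter along the way.
The invariant weight is found by strict convexity, in the manner of Kempf's optimal filtrations \cite{kem}.
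The polynomial functions come from the filtrations of the group algebra studied by Jennings \cite{jen} and Lazard.
The counting is the argument of Chevalley and Warning, whose version for abelian $p$-groups can be found in \cite{aic-moo}.
Finally, elements of order $p$ are detected as in McKay's proof of Cauchy's theorem \cite{mck}.

\vspace{7pt}

\noindent
\textit{Notation.\/}
We write $r_p(G)$ for the largest rank of an elementary abelian $p$-subgroup of $G$.
In a $p$-group, $\Omega_j(G)$ is generated by the solutions of $g^{p^j}=1$.
Logarithms are to the base $p$, $[g,h]=g^{-1}h^{-1}gh$, and $t_+=\max\{t,0\}$ for a real number $t$.

\section{Weights on finite $p$-groups}

In this section we attach to a finite $p$-group $G$ a number $\delta(G)$ which is at least $r_p(G)$, and which can be computed from normal subgroups alone.

\begin{dfn}
A \emph{weight\/} on a finite $p$-group $G$ is a function $w$ such that $w(1)=\infty$, $w(g)\in[0,1]$ for $g\ne 1$, and for all $g,h\in G$,
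\[
w(gh^{-1})\ge\min\{w(g),w(h)\},\quad
w([g,h])\ge w(g)+w(h),\quad
w(g^p)\ge p\,w(g).
\]
\end{dfn}

For $x\ge 0$, put $G_x=\{g\mid w(g)\ge x\}$ and $G_{x+}=\{g\mid w(g)>x\}$.
These are normal subgroups of $G$, and $G_x/G_{x+}$ is elementary abelian if $x>0$.
The \emph{list\/} of $w$ is the finite multiset in which each $x>0$ appears $\log|G_x:G_{x+}|$ times.
We write $\deg w$ for the sum of the list, which we call the \emph{degree\/} of $w$, and $Q(w)$ for the sum of its squares.
Thus
\begin{equation}
\label{integrals}
\deg w=\int_0^1\log|G_x|\,dx,
\qquad
Q(w)=\int_0^1 2x\log|G_x|\,dx.
\end{equation}
The restriction of $w$ to a subgroup $L$ is again a weight, and we refer to its list as the list of $L$.
We say that $w$ is \emph{positive\/} if it never takes the value $0$.
The restriction of $w$ to $G_{0+}$ is positive, and has the same list as $w$.

\vspace{7pt}

The first lemma says that two weights can be averaged.

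\begin{lem}
\label{mean}
Let $v$ and $w$ be different weights on $G$ of the same degree.
Then there is a weight $u$ on $G$ of that degree such that $2Q(u)<Q(v)+Q(w)$.
\end{lem}

\begin{proof}
Write $V_x$ and $W_x$ for the subgroups defined by $v$ and $w$, and let $\Lambda$ consist of $0$ and the finite values of $v$ and $w$.
For $a,b\in\Lambda$, put
\[
m(a,b)=\log|V_a\cap W_b:(V_{a+}\cap W_b)(V_a\cap W_{b+})|.
\]
Let $I\subseteq\Lambda\times\Lambda$ be closed upwards in the componentwise order, and let $N_I$ be the product of the normal subgroups $V_a\cap W_b$ with $(a,b)\in I$.
We claim that
\begin{equation}
\label{two chains}
\log|N_I|=\sum_{(a,b)\in I}m(a,b).
\end{equation}
Choose a minimal element $(a,b)$ of $I$, and let $J=I\smallsetminus\{(a,b)\}$.
Then
\[
(V_{a+}\cap W_b)(V_a\cap W_{b+})\le N_J\le V_{a+}W_{b+}.
\]
By Dedekind's law, the intersection of $V_a\cap W_b$ with the group on the right is the group on the left.
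Hence $\log|N_I:N_J|=m(a,b)$, and (\ref{two chains}) follows by induction on $|I|$.

For $x\ge 0$, let $U_x=N_I$ with $I=\{(a,b)\mid a+b\ge 2x\}$.
Then $U_0=G$, and $U_x=1$ for $x>1$.
Also, $V_a\cap W_b\le U_x$ for all real $a,b\ge 0$ with $a+b\ge 2x$.
Since
\[
[V_a\cap W_b,V_c\cap W_d]\le V_{a+c}\cap W_{b+d},
\]
and commutators distribute over products of normal subgroups, we have $[U_x,U_y]\le U_{x+y}$.
In particular, $U_x/U_{px}$ has class less than $p$, and so it is regular.
It is generated by elements of order dividing $p$, because the $p$th power of an element of $V_a\cap W_b$ lies in $V_{pa}\cap W_{pb}$.
Therefore its exponent divides $p$ (see \cite[III.10.2 and III.10.5]{hup}).
Thus we get a weight by setting $u(g)=\max\{x\mid g\in U_x\}$ for $g\ne 1$.

By (\ref{two chains}), and ignoring zeros, the lists of $v$, $w$ and $u$ are obtained by taking $m(a,b)$ copies of $a$, of $b$ and of $(a+b)/2$, respectively, for each pair $(a,b)$.
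Hence $2\deg u=\deg v+\deg w$, and
\[
Q(v)+Q(w)-2Q(u)=\frac12\sum_{a,b}(a-b)^2\,m(a,b).
\]
If this sum were zero, then $m(a,b)=0$ for $a\ne b$, and (\ref{two chains}) would give $|V_x\cap W_x|=|V_x|=|W_x|$ for every $x$.
This is impossible, as $v\ne w$.
\end{proof}

\begin{pro}
\label{invariant weight}
Let $K$ be a subgroup of a finite $p$-group $G$.
If $K$ has a weight of degree $d$, then $G$ has a weight of degree $d$ which is invariant under $\Aut G$.
\end{pro}

\begin{proof}
Suppose first that $K=G$.
The weights on $G$ form a closed subset of the cube $[0,1]^{G\smallsetminus\{1\}}$, and $\deg$ and $Q$ are continuous on it by (\ref{integrals}).
So $Q$ attains a minimum on the weights of degree $d$.
By Lemma \ref{mean} it does so at only one weight, which is then fixed by $\Aut G$.

In general we argue by induction on $|G:K|$.
Let $M$ be a maximal subgroup of $G$ containing $K$, and let $w$ be an $\Aut M$-invariant weight on $M$ of degree $d$.
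Put $w(g)=0$ for $g\in G\smallsetminus M$.
If $g\in M$ and $h\notin M$, then $w([g,h])=w(g^{-1}g^h)\ge w(g)$, since $M$ is normal in $G$ and $w$ is invariant.
The other conditions are obvious, so $w$ is a weight on $G$ of degree $d$, and the first case applies.
\end{proof}

Let $\delta(G)$ be the largest degree of a weight on $G$.
It exists by compactness, and it is the degree of an $\Aut G$-invariant weight.
An elementary abelian group of rank $r$ has a weight of degree $r$, taking the value $1$ on all non-trivial elements.
Thus Proposition \ref{invariant weight} gives
\begin{equation}
\label{rank and delta}
r_p(G)\le\delta(G).
\end{equation}

\section{Polynomial functions}

Throughout this section, $H$ is a finite $p$-group with a positive weight $w$, and $R=\F_p[H]$.
Our aim is to bound $\deg w$ from above by means of systems of equations on $H$.

\vspace{7pt}

For real $x$, let $R_x$ be the span of the products
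\[
(g_1-1)\cdots(g_l-1)
\quad\text{with } g_i\ne 1 \text{ and } w(g_1)+\cdots+w(g_l)\ge x,
\]
where the empty product $1$ is allowed if $x\le 0$.
Let $R_{x+}=\bigcup_{y>x}R_y$.
Then $R_x=R$ for $x\le 0$, $R_{0+}$ is the augmentation ideal, and $R_xR_y\subseteq R_{x+y}$.
As the augmentation ideal is nilpotent, $R_x=0$ for large $x$.

\begin{dfn}
A function $f:H\to\F_p$ has \emph{degree at most $d$\/} if its linear extension to $R$ vanishes on $R_{d+}$.
\end{dfn}

The functions of degree at most $d$ form a vector space, which contains the constants if $d\ge 0$.
We give the direct power $H^s$ the positive weight $(g_1,\ldots,g_s)\mapsto\min_j w(g_j)$, whose degree is $s\deg w$.

\begin{lem}
\label{rules}
Let $f$ and $f'$ be functions on $H$ of degrees at most $d$ and $d'$.
\begin{enumerate}
\item
If $d,d'\ge 0$, then $ff'$ has degree at most $d+d'$.
\item
The functions on $H^s$ sending $(g_1,\ldots,g_s)$ to $f(g_j)$ or to $f((g_1\cdots g_s)^{-1})$ have degree at most $d$.
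\item
Let $\sigma\in\Aut H$ and $u\ge 0$ satisfy $w(g^{-1}g^\sigma)\ge w(g)+u$ for all $g\in H$.
Then $g\mapsto f(g^\sigma)$ has degree at most $d$, and $g\mapsto f(g^\sigma)-f(g)$ has degree at most $d-u$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\F_p[H^s]$ with $R^{\otimes s}$, and let $T_x$ be the sum of the subspaces $R_{x_1}\otimes\cdots\otimes R_{x_s}$ with $x_j\ge 0$ and $x_1+\cdots+x_s\ge x$.
Then $T_xT_y\subseteq T_{x+y}$, and $g-1\in T_{w(g)}$ for $1\ne g\in H^s$.
Hence $\F_p[H^s]_x\subseteq T_x$.

(i) Take $s=2$.
The diagonal embedding of $H$ sends $R_x$ into $T_x$, and $f\otimes f'$ vanishes on $T_x$ if $x>d+d'$.

(ii) The maps $R^{\otimes s}\to R$ induced by the $j$th projection and by multiplication send $T_x$ into $R_x$.
The anti-automorphism of $R$ induced by inversion preserves $R_x$.

(iii) We have $w(g^\sigma)\ge w(g)$, so $\sigma$ preserves each $R_x$.
Moreover,
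\[
(g-1)^\sigma-(g-1)=g(g^{-1}g^\sigma-1)\in R_{w(g)+u}.
\]
By applying $\sigma$ to the factors of a product one at a time, we get $r^\sigma-r\in R_{x+u}$ for every $r\in R_x$.
\end{proof}

Choose elements $h_1,\ldots,h_t$ of $H$, in order of non-decreasing weight, such that those of weight $x$ give a basis of $H_x/H_{x+}$ for every $x>0$.
Their weights form the list of $w$, and every element of $H$ has a unique expression $h_1^{a_1}\cdots h_t^{a_t}$ with $0\le a_i<p$.
The next lemma provides coordinates of small degree.
It is a consequence of the Jennings--Lazard basis theorem, whose short proof we include because our weights are real numbers.

\begin{lem}
\label{coordinates}
Let $L$ be a subgroup of $H$ with list $c_1,\ldots,c_s$.
Then there are functions $f_1,\ldots,f_s$ on $H$, with $f_i$ of degree at most $c_i$, whose only common zero in $L$ is $1$.
\end{lem}

\begin{proof}
Consider the graded algebra $\gr R=\bigoplus_{x\ge 0}R_x/R_{x+}$, of dimension $|H|=p^t$.
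For $c>0$, the rule $g\mapsto g-1$ induces a homomorphism $\theta_c:H_c/H_{c+}\to R_c/R_{c+}$.
Hence $\gr R$ is generated by the images $\xi_1,\ldots,\xi_t$ of $h_1,\ldots,h_t$ under these maps.
The identities
\[
(g-1)(h-1)-(h-1)(g-1)=hg([g,h]-1),
\qquad
(g-1)^p=g^p-1
\]
show that $\xi_i\xi_j-\xi_j\xi_i$ and $\xi_i^p$ are linear combinations of $\xi_1,\ldots,\xi_t$.
By induction on the length of a product, the $p^t$ monomials $\xi_1^{a_1}\cdots\xi_t^{a_t}$ with $0\le a_i<p$ span $\gr R$.
So they form a basis, and every $\theta_c$ is injective.

Now $(L\cap H_c)/(L\cap H_{c+})$ embeds in $R_c/R_{c+}$, and $1\notin R_c$.
Thus any linear form $\lambda$ on this quotient extends to a linear form $f$ on $R$ which vanishes on $1$ and on $R_{c+}$.
As a function on $H$, $f$ has degree at most $c$, and it agrees with $\lambda$ on $L\cap H_c$.
Let $\lambda$ run over a basis of the dual space, for every $c>0$.
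The resulting functions vanish at $1$.
If $1\ne g\in L$, then one of those which correspond to $c=w(g)$ is non-zero at $g$.
\end{proof}

\begin{lem}
\label{warning}
Let $f_1,\ldots,f_s$ be functions on $H$ of degrees at most $d_1,\ldots,d_s$, where $d_i\ge 0$.
If the number of their common zeros is not divisible by $p$, then $\deg w\le d_1+\cdots+d_s$.
\end{lem}

\begin{proof}
The characteristic function of the set of common zeros is $f=\prod_i(1-f_i^{p-1})$, which has degree at most $(p-1)\sum_i d_i$.
By hypothesis, $f$ does not vanish on
\[
\sum_{h\in H}h=\prod_{i=1}^t(1+h_i+\cdots+h_i^{p-1})=\prod_{i=1}^t(h_i-1)^{p-1}.
\]
This element lies in $R_{(p-1)\deg w}$, and the result follows.
\end{proof}

\section{The case of finite $p$-groups}

We now prove our three theorems for $p$-groups, with $\delta(G)$ in place of $r_p(G)$.
In each case, Lemma \ref{warning} is applied to a set on which a $p$-group acts with exactly one fixed point.
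The simplest instance is the following.

\begin{thm}
\label{automorphisms}
Let a finite $p$-group $A$ act on a finite $p$-group $G$, with $|C_G(A)|=p^m$.
Then $\delta(G)\le m|A|$.
\end{thm}

\begin{proof}
Let $w$ be an $\Aut G$-invariant weight of degree $\delta(G)$, and put $H=G_{0+}$.
Lemma \ref{coordinates}, applied to $L=C_H(A)$, gives at most $m$ functions $f_i$ of degree at most $1$.
The functions $h\mapsto f_i(h^a)$, for $a\in A$, have degree at most $1$ by Lemma \ref{rules} (iii).
Their set of common zeros is $A$-invariant, and $1$ is its only fixed point.
So its size is congruent to $1$ modulo $p$, and Lemma \ref{warning} applies.
\end{proof}

If $A$ is a maximal elementary abelian subgroup acting by conjugation, this argument is wasteful, because the fixed points include $A$ itself.
The remedy is that an element of large weight not only adds equations, but also lowers the degrees of the other ones.
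The next inequality shows that the second effect makes up for the first.

\begin{lem}
\label{inequality}
Let $1\ge u_1\ge\cdots\ge u_n\ge 0$, and put
\[
\Psi(c)=\sum_{\alpha\in\{0,\ldots,p-1\}^n}(c-\alpha\cdot u)_+,
\quad\text{where }\alpha\cdot u=\alpha_1u_1+\cdots+\alpha_nu_n.
\]
Then $\Psi(u_1)+\cdots+\Psi(u_n)\le p^{n-1}$.
\end{lem}

\begin{proof}
In $\Psi(u_i)$, only the terms with $\alpha_1=\cdots=\alpha_i=0$ can be non-zero.
For $i=1$ there are $p^{n-1}$ such terms, each of them at most $1$.
For $i\ge 2$, we pair the term of $\Psi(u_i)$ indexed by such an $\alpha$ with the term of $\Psi(u_1)$ indexed by $\beta$, where $\beta$ is obtained from $\alpha$ by changing the $i$th entry to $1$.
No term of $\Psi(u_1)$ is used twice, since $i$ is the position of the first non-zero entry of $\beta$.
Each pair contributes
\[
(u_1-u_i-\alpha\cdot u)_+ +(u_i-\alpha\cdot u)_+\le(u_1-u_i)+u_i\le 1,
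\]
and this proves the lemma.
\end{proof}

For odd $p$, a finite $p$-group $C$ is \emph{$p$-central\/} if $\Omega_1(C)\le Z(C)$.
The centralizer of a maximal elementary abelian subgroup is of this type.
We use the layers of such a group in the following form, which is implicit in the proof of \cite[Lemma 2.3]{fltt}.

\begin{lem}
\label{layers}
Let $p$ be odd and let $C$ be a $p$-central $p$-group.
Then $g\mapsto g^{p^j}$ induces an injective homomorphism $\Omega_{j+1}(C)/\Omega_j(C)\to\Omega_1(C)$ for every $j\ge 0$.
\end{lem}

\begin{proof}
By \cite[Theorem B]{gon-wei}, $C/\Omega_j(C)$ is $p$-central and $\exp\Omega_j(C)\le p^j$ for all $j$.
Hence $\Omega_2(C)'\le\Omega_1(C)\le Z(C)$.
As $p$ is odd, taking $p$th powers is a homomorphism $\Omega_2(C)\to\Omega_1(C)$, with kernel $\Omega_1(C)$.
The same fact for $C/\Omega_{j-1}(C)$ embeds $\Omega_{j+1}(C)/\Omega_j(C)$ in $\Omega_j(C)/\Omega_{j-1}(C)$, and we compose these embeddings.
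\end{proof}

\begin{thm}
\label{main}
Let $G$ be a finite $p$-group with a maximal elementary abelian subgroup $E$ of rank $n\ge 1$, and let $\exp C_G(E)=p^k$.
\begin{enumerate}
\item
$\delta(G)\le p^n/(p-1)$.
\item
If $p$ is odd or $k=1$, then $\delta(G)\le p^{n-1}(1+p^{-1}+\cdots+p^{1-k})$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $w$ be a weight on $G$ of degree $\delta(G)$, and let $H=G_{0+}$, a normal subgroup of $G$.
Choose a basis $e_1,\ldots,e_n$ of $E$ such that, for every $x$, the subgroup $E\cap G_x$ is generated by the $e_j$ of weight at least $x$.
Put $u_j=w(e_j)$, number the basis so that $u_1\ge\cdots\ge u_n$, and define $\Psi$ as in Lemma \ref{inequality}.
The list of $E\cap H$ consists of the non-zero $u_j$.

Let $L$ be any subgroup of $H$, with list $c_1,\ldots,c_s$.
Take functions $f_1,\ldots,f_s$ as in Lemma \ref{coordinates}, and put
\[
S_L=\{h\in H\mid f_i(h^e)=0\text{ for all $i$ and all $e\in E$}\}.
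\]
This set is $E$-invariant, and $S_L\cap L=\{1\}$.
Let $D_j$ be the operator on functions given by $(D_jf)(h)=f(h^{e_j})-f(h)$.
The products $\prod_j(e_j-1)^{\alpha_j}$ with $0\le\alpha_j<p$ span $\F_p[E]$.
Consequently, $S_L$ is the set of common zeros of the functions
\begin{equation}
\label{equations}
D_1^{\alpha_1}\cdots D_n^{\alpha_n}f_i,
\qquad 1\le i\le s,\quad 0\le\alpha_j<p.
\end{equation}
Since $w([h,e_j])\ge w(h)+u_j$, Lemma \ref{rules} (iii) shows that the function (\ref{equations}) has degree at most $(c_i-\alpha\cdot u)_+$.
These bounds add up to $\Psi(c_1)+\cdots+\Psi(c_s)$.

\vspace{7pt}

(i) Take $L=E\cap H$, and consider
\[
X=\{(g_1,\ldots,g_p)\in H^p\mid g_1\cdots g_p=1\},
\qquad
Y=X\cap(S_L)^p.
\]
The group $E\times C_p$ acts on $Y$, with $E$ conjugating all coordinates and $C_p$ permuting them cyclically.
A fixed point has the form $(g,\ldots,g)$, with $g\in C_H(E)$ and $g^p=1$.
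The maximality of $E$ gives $g\in E\cap H=L$, and then $g=1$ because $g\in S_L$.
Therefore $|Y|\equiv 1\pmod p$.

By omitting the last coordinate, we identify $X$ with the group $H^{p-1}$, whose weight has degree $(p-1)\delta(G)$.
The set $Y$ is defined by the vanishing of the functions (\ref{equations}) at each of $g_1,\ldots,g_{p-1}$ and $g_p=(g_1\cdots g_{p-1})^{-1}$.
By Lemma \ref{rules} (ii), the degree bounds remain valid on $H^{p-1}$.
Thus Lemmas \ref{warning} and \ref{inequality} yield
\[
(p-1)\,\delta(G)\le p\,\big(\Psi(u_1)+\cdots+\Psi(u_n)\big)\le p^n.
\]

(ii) Put $C=C_G(E)$, and take this time $L=C\cap H$.
The only fixed point of $E$ on $S_L$ is $1$, so Lemma \ref{warning} gives
\begin{equation}
\label{bound by centralizer}
\delta(G)\le\Psi(c_1)+\cdots+\Psi(c_s).
\end{equation}
If $k=1$ then $C=E$, and the result follows from Lemma \ref{inequality}.

Assume now that $p$ is odd, so that $C$ is $p$-central with $\Omega_1(C)=E$ and $\Omega_k(C)=C$.
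Let $x>0$.
If $g\in G_x$ then $g^{p^j}\in G_{p^jx}$, and so Lemma \ref{layers} implies that
\[
|G_x\cap\Omega_{j+1}(C):G_x\cap\Omega_j(C)|\le|E\cap G_{p^jx}|.
\]
We multiply these inequalities for $0\le j<k$ and take logarithms.
It follows that the number of terms $\ge x$ among $c_1,\ldots,c_s$ is at most the number of pairs $(i,j)$ with $1\le i\le n$, $0\le j<k$ and $u_i/p^j\ge x$.
As this holds for every $x>0$, we can assign different pairs $(i,j)$ to the terms $c_l$ in such a way that $c_l\le u_i/p^j$.
Finally, $\Psi$ is non-negative and non-decreasing, and $\Psi(c/p^j)\le\Psi(c)/p^j$.
By (\ref{bound by centralizer}) and Lemma \ref{inequality},
\[
\delta(G)\le\sum_{j=0}^{k-1}p^{-j}\sum_{i=1}^n\Psi(u_i)\le p^{n-1}\sum_{j=0}^{k-1}p^{-j}.
\qedhere
\]
\end{proof}

The following two examples justify the claims of optimality in the introduction.

\begin{exa}
\label{example two}
Let $U$ be the group of upper unitriangular $3\times 3$ matrices over $\F_4$, written as triples with
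\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
The triples $(a,0,c)$ form an elementary abelian subgroup of rank $4$.
The map $\sigma:(a,b,c)\mapsto(b^2,a^2,(c+ab)^2)$ is an automorphism of order $2$, and its fixed points are the triples $(a,a^2,c)$ with $c+c^2=a^3$.
The square of such a triple is $(0,0,a^3)$, so $z=(0,0,1)$ is the only involution of $C_U(\sigma)$.

Let $n\ge 2$, let $T$ be elementary abelian of order $2^{n-2}$, and put
\[
G=U^{|T|}\rtimes(T\times\langle\sigma\rangle),
\]
where $T$ permutes the factors regularly and $\sigma$ acts on each of them as above.
The centralizer of $T\times\langle\sigma\rangle$ is $C_U(\sigma)\times T\times\langle\sigma\rangle$, with $C_U(\sigma)$ embedded diagonally.
Hence $\langle z\rangle\times T\times\langle\sigma\rangle$ is a maximal elementary abelian subgroup of rank $n$, while $r_2(G)\ge 4|T|=2^n$.
\end{exa}

\begin{exa}
\label{example wreath}
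Let $T$ be elementary abelian of order $p^{n-1}$, and let $G$ be the regular wreath product $C_p\wr T$.
The product of $T$ with the diagonal of the base group is a self-centralizing elementary abelian subgroup of rank $n$, and the base group has rank $p^{n-1}$.
Similarly, any finite $p$-group $A$ acts on the module $\F_p[A]^m$, of rank $m|A|$, with exactly $p^m$ fixed points.
\end{exa}

\section{The general case}

The passage to an arbitrary finite group $G$ requires only Sylow's theorems.

\begin{proof}[Proof of Theorems A, B and C]
If $E$ is a maximal elementary abelian $p$-subgroup of $G$, choose a Sylow $p$-subgroup $P$ containing it.
Then $E$ is a maximal elementary abelian subgroup of $P$, and the exponent of $C_P(E)$ is at most that of a Sylow $p$-subgroup of $C_G(E)$.
Since $r_p(G)=r_p(P)\le\delta(P)$ by (\ref{rank and delta}), the bounds in Theorems A and B follow from Theorem \ref{main}.

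If a $p$-group $A$ acts on $G$, then it leaves some Sylow $p$-subgroup $P$ invariant, because the number of these is prime to $p$.
We have $|C_P(A)|\le p^m$, and Theorem \ref{automorphisms} gives the bound in Theorem C.
For optimality, see Examples \ref{example two} and \ref{example wreath}.
\end{proof}

Since we have bounded $\delta(P)$, and not just the rank, we also obtain linear bounds for the number of generators of non-abelian subgroups.

\begin{cor}
Every $p$-subgroup of $G$ can be generated by at most $2p^n/(p-1)$ elements under the hypothesis of Theorem A, and by at most $2m|A|$ elements under that of Theorem C.
\end{cor}

\begin{proof}
Let $K$ be a subgroup of a Sylow $p$-subgroup $P$, with $|K:\Phi(K)|=p^d$.
It suffices to show that $d\le 2\delta(P)$.
By a theorem of Gonz\'alez-S\'anchez and Klopsch \cite[Section 3]{gon-klo}, which extends one of Laffey, $K$ has a subgroup $L$ of order at least $p^d$ and class at most $2$, whose exponent divides $p$ if $p$ is odd and divides $4$ if $p=2$.
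Then $\Phi(L)$ is central and elementary abelian.
For odd $p$ this is clear, and for $p=2$ it follows from $1=(gh)^4=[h,g]^2$.
Hence we get a weight on $L$ by giving the value $1$ to the non-trivial elements of $\Phi(L)$, and the value $1/2$ to the elements outside $\Phi(L)$.
Its degree is at least $d/2$, and we apply Proposition \ref{invariant weight}.
\end{proof}

What remains open is whether the factor $p/(p-1)$ can be removed from Theorem A when $p$ is odd.
This cannot be done by a better estimate of $\delta(G)$.
Indeed, let $G=C_{p^k}\wr T$, with $T$ as in Example \ref{example wreath}.
This group has a maximal elementary abelian subgroup of rank $n$, whose centralizer has exponent $p^k$.
If we give weight $p^{-j}$ to the elements of order $p^{j+1}$ of the base group, we obtain a weight of degree
\[
p^{n-1}(1+p^{-1}+\cdots+p^{1-k}).
\]
So part (ii) of Theorem \ref{main} is exact for all $n$ and $k$, and part (i) is its limit as $k$ grows.
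In this example, the excess over $p^{n-1}$ is carried by elements of order greater than $p$.
Example \ref{example two} shows that, for $p=2$, an excess of the same size can be turned into rank.
The question of Glauberman and Mazza asks whether this is impossible for odd primes.
By Theorem B, a counterexample would need elements of order $p^2$ in $C_G(E)$, and its rank would lie strictly between $p^{n-1}$ and $p^n/(p-1)$.

\end{document}
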